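\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\subjclass[2020]{Primary: 35Q41; Secondary: 81V55, 65M12}
\keywords{multiconfiguration methods, quantum dynamics, occupation numbers}

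\begin{document}
\title[Convergence of the MCTDHF method]{Convergence of the multiconfiguration time-dependent Hartree-Fock method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiconfiguration time-dependent Hartree-Fock (MCTDHF) method describes $N$ electrons with the Slater determinants built on $K$ moving orbitals. Its equations involve the inverses of the occupation numbers, which cannot stay bounded as $K$ grows. We prove that the method nevertheless recovers the Schr\"odinger dynamics as $K\to\infty$, for Coulomb interactions and point nuclei, when the initial data are suitably prepared. We first impose an artificial lower bound on the occupation numbers, and prove convergence of the resulting regularized equations. We then remove the regularization, by showing that these equations are limits of the unmodified ones. Thus, for $N\ge3$, every solution of the Schr\"odinger equation is a limit in $L^2$, locally uniformly in time, of full-rank solutions of the MCTDHF equations. Without preparation of the data, convergence can fail.
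\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The electrons of a molecule with clamped nuclei evolve according to a linear Schr\"odinger equation in $3N$ space variables, which is out of reach of direct discretization beyond very small $N$. Time-dependent Hartree-Fock theory replaces the wave function by one Slater determinant, and so loses electronic correlation. The multiconfiguration time-dependent Hartree-Fock (MCTDHF) method \cite{KK,Cai} keeps all the determinants that can be formed from $K\ge N$ orbitals, and propagates both coefficients and orbitals by the Dirac-Frenkel principle. It is the fermionic version of the MCTDH method of molecular dynamics \cite{MMC,BJWM}.

These methods are used on the understanding that they become exact as $K\to\infty$. For stationary states this is a theorem, due to Friesecke \cite{Fri} and Lewin \cite{Lew}. The evolution problem is different, because nothing is being minimized: the orbitals follow a nonlinear flow, and may leave the directions that the exact solution will need later. Moreover, the equations contain the inverse of the one-body density matrix. Along any convergent sequence of wave functions, the smallest occupation number is $o(1/K)$. The usual estimates then give neither an error bound nor a time of existence that is uniform in $K$. The difficulty is discussed in \cite{Lub,CL}, and related instabilities are seen in computations \cite{HBB}.

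At fixed $K$, local existence was proved by Koch and Lubich \cite{KL} for MCTDH with regular potentials, and by Bardos, Catto, Mauser and Trabelsi \cite{BCMT} for MCTDHF with Coulomb forces. The latter authors showed that the density matrix stays invertible if the energy is below the ground state energy with $K-1$ orbitals. They also solved globally in $L^2$ a system in which the density matrix is regularized, as is customary in computations.

On the limit $K\to\infty$, the closest result is that of Conte and Lubich \cite{CL}. For MCTDH with bounded potentials, they obtain convergence provided the exact solution has low-rank approximations whose error is small enough compared with their smallest singular values. Error bounds that are insensitive to small singular values are known for related schemes \cite{KLW,FLLN}, but they are expressed through the size of the residual, which is the quantity to be estimated here. We know of no earlier convergence result for Coulomb interactions.

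Our approach is borrowed from Levitt's work on the multiconfiguration Dirac-Fock equations \cite{Lev}, where small occupation numbers are also the obstruction. Levitt first solves the problem with an artificial lower bound on them. He then shows that this constraint is inactive, by passing to a limiting model in which a better bound is known. We carry this scheme over to the evolution problem. The limit of a large speed of light is replaced by one in which a small part of the wave function is sent far from the molecule.

In this way we prove convergence of the regularized equations for all $N\ge2$, and of the MCTDHF equations themselves for $N\ge3$, on arbitrary bounded time intervals. No condition is placed on the energy, on the total charge, or on the occupation numbers of the exact solution.

\section{Definitions}

The one-body space is $\mathfrak h=L^2(\R^3,\C^2)$, and spin variables are left implicit. Scalar products are antilinear in the first argument. An unlabelled norm is an $L^2$ norm or an operator norm, and $\hs{\cdot}$ is the Hilbert-Schmidt norm. If $B$ is a one-body operator, the bold letter $\mathbf B=\sum_{i=1}^NB_{x_i}$ denotes its action on $\bigwedge^N\mathfrak h$. We write $\bx=(x_1,\dots,x_N)$. For finitely many nuclei of charges $Z_m$ at positions $z_m$, let
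\[
 h=-\tfrac12\Delta+V,\qquad V(x)=-\sum_m\frac{Z_m}{|x-z_m|}.
\]
The Hamiltonian is
\[
 H=\mathbf h+W,\qquad W=\sum_{i<j}w(x_i-x_j),\qquad w(x)=\frac1{|x|}.
\]
By Hardy's inequality, $V$ and $W$ are bounded from $H^1$ to $L^2$. On $\R^3$ or $\R^{3N}$ we use the spaces
\[
 \Sigma^k=\{u\in H^k:\ |x|^ku\in L^2\}.
\]

We rely on three known facts.
\begin{enumerate}[(a)]
\item The groups $e^{-ith}$ and $e^{-itH}$ are bounded on $\Sigma^1$ and on $\Sigma^2$, locally uniformly in $t$ \cite{RS}. Being weakly continuous on these spaces, they are strongly continuous.
\item In $\R^3$, $\int_\R\norm{|x|^{-1}e^{it\Delta/2}u}^2dt\le C\norm u^2$ \cite{KY}.
\item If $f\in C_c^\infty(\R)$ and $\chi\in L^2$ has compact support, then
\begin{equation}\label{decay}
 |(f(H)\chi)(\bx)|\le C_k(1+|\bx|)^{-k}\quad\text{for all }k,
\end{equation}
uniformly for $f$ in a bounded subset of $C_c^\infty(\R)$. Indeed, $f(H)=e^{-H}g(H)$ with $g\in C_c^\infty$. The norm of $g(H)$ between two unit cubes decays faster than any power of their distance \cite{GK}, and the kernel of $e^{-H}$ is bounded by a Gaussian \cite[Sections B.6 and B.7]{Sim}.
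\end{enumerate}
We call $\mathcal D$ the set of all $f(H)\chi$ as in (c) with $\chi$ antisymmetric. It is dense in $\bigwedge^N\mathfrak h$.

For $\Psi\in\bigwedge^N\mathfrak h$, let $\wh\Psi:\mathfrak h^{\otimes(N-1)}\to\mathfrak h$ be the operator with kernel $\sqrt N\,\Psi(x_1;x_2,\dots,x_N)$. Then
\begin{equation}\label{trace}
 \ip{\Psi'}{\mathbf B\Psi}=\tr\big(B\,\wh\Psi\,(\wh{\Psi'})^*\big).
\end{equation}
The same notation applies to $a\in\bigwedge^N\C^K$, and we set $\Gamma_a=\wh a\,\wh a^*$. When $|a|=1$, the eigenvalues of $\Gamma_a$ are the occupation numbers.

A family of orbitals $\Phi=(\phi_1,\dots,\phi_K)$ is viewed as a map from $\C^K$ to $\mathfrak h$. To $(a,\Phi)$ we associate
\[
 \Psi=\Phi^{\otimes N}a,\qquad P=\Phi\Phi^*,\qquad Q=1-P.
\]
If $\Phi^*\Phi=1$, then $P$ and $Q$ are orthogonal projectors, and $\wh\Psi\wh\Psi^*=\Phi\Gamma_a\Phi^*$. Given a constant matrix $\Theta=\diag(\theta_1,\dots,\theta_K)$ with $\theta_1\ge\dots\ge\theta_K\ge0$, consider the system
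\begin{align}
 i\dot a&=(\Phi^{\otimes N})^*W\Psi,\label{eqa}\\
 i\dot\Phi&=h\Phi+X,\qquad X=Q\,\wh{W\Psi}\,\wh\Psi^*\,\Phi\,(\Gamma_a+\Theta)^{-1}.\label{eqphi}
\end{align}
For $\Theta=0$ these are the \emph{MCTDHF equations} \cite{BCMT}. They are invariant under multiplication of $a$ by a nonzero constant. For $\Theta>0$ we call them the \emph{regularized equations}; the usual choice is a multiple of the identity. By a \emph{solution} on an interval $I$ we mean one with
\[
 a\in C^1(I),\qquad \phi_j\in C(I,\Sigma^2)\cap C^1(I,L^2),\qquad \Phi^*\Phi=1,\qquad \Gamma_a+\Theta>0.
\]
In particular, solutions of the MCTDHF equations have full rank by definition.

Finally, let
\[
 A_0=h+\tfrac12|x|^2+c_0,\qquad A(t)=e^{-ith}A_0e^{ith},
\]
where $c_0$ is such that $A_0\ge1$. By (a), $A(t)$ has domain $\Sigma^2$ and form domain $\Sigma^1$, with equivalence of norms locally uniformly in $t$. Let $(e_j)$ be an orthonormal basis of eigenfunctions of $A_0$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Comparison with the harmonic oscillator gives
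\begin{equation}\label{weyl}
 C^{-1}j^{1/3}\le\lambda_j\le Cj^{1/3}.
\end{equation}
The \emph{standard data} for $\Psi_0\in\bigwedge^N\mathfrak h$ are $\Phi(0)=(e_1,\dots,e_K)$ and $a(0)=(\Phi(0)^{\otimes N})^*\Psi_0$.

\section{Strategy of proof}

The error of the method is driven by the part of $W\Psi$ that lies outside the span of the orbitals. We therefore have to keep $Q$ small on the states that the exact solution uses. A direct estimate of $X$ cannot do this, since it deteriorates as $\Theta\to0$.

We begin with $\Theta>0$. The regularized equations do not conserve the energy of $\Psi$, but we show that they conserve
\[
 \ip\Psi{H\Psi}+\sum_j\theta_j\ip{\phi_j}{h\phi_j}.
\]
Each orbital thus carries some energy of its own, even when it is unoccupied. Because $h$ has continuous spectrum, we replace it by $A(t)$, at a cost controlled by the pseudo-conformal identity \cite{GV}. The excess
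\begin{equation}\label{defS}
 \cS(t)=\sum_{j=1}^K\theta_j\big(\ip{\phi_j(t)}{A(t)\phi_j(t)}-\lambda_j\big)
\end{equation}
is nonnegative, and it bounds $Q$ on the low eigenfunctions of $A(t)$. This is an energy-Casimir argument, of the kind used for density matrices in \cite{MRW}. We add $\cS$ to the squared distance to the exact solution, as in the relative energy method \cite{Daf}, and obtain a closed differential inequality.

To go back to $\Theta=0$ we need $\tr\Theta$ to be small, and the Coulomb singularity is exactly critical for this. We take
\begin{equation}\label{theta}
 \theta_j=\delta\Big(\frac1{j\log K}+\frac1{j^2}\Big),\qquad\text{so that }\tr\Theta\le4\delta\text{ for }K\ge3.
\end{equation}
The Gronwall exponent is then unbounded in $K$. We show that it is $o(\log K)$, which is enough because the source term decays like a power of $K$.

In the second part, we realize $\Theta$ as a true density matrix, by the device known as purification. We add to $\Psi$ the function $\sum_j\theta_j^{1/2}\phi_j\wedge\beta_j$, where the $\beta_j$ are orthonormal states of $N-1$ electrons placed far from the molecule and from one another. At infinite distance, the MCTDHF equations for the sum reduce to the regularized equations for $\Psi$, and the density matrix is at least $\gamma_0=\min_j\theta_j$. As in \cite{Lev}, we fix $\gamma<\gamma_0$, work under the constraint $\Gamma\ge\gamma$, and deduce from convergence to the limiting model that the constraint is never reached. The other ingredient of \cite{Lev}, the maximization over negative energy states, is not needed here.

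\section{Results}

The regularized equations are globally well-posed (Proposition \ref{cauchy}). Our first result is their convergence in a norm that controls the energy.

\begin{theorem}[Convergence of the regularized equations]\label{thmreg}
Let $N\ge2$ and $T>0$. Denote by $\Psi_K$ the wave function of a solution of \eqref{eqa}--\eqref{eqphi} with $K$ orbitals.
\begin{enumerate}[(i)]
\item Let $\Psi_0\in\Sigma^1$ be antisymmetric, and let $\Theta=\eps_K\,\mathrm{Id}$ with $\eps_KK^{1/3}\to\infty$. Assume that $\Psi_K(0)\to\Psi_0$ in $\Sigma^1$ and that $\cS(0)\to0$, as is the case for the standard data. Then
\[
 \sup_{|t|\le T}\norm{\Psi_K(t)-e^{-itH}\Psi_0}_{\Sigma^1}\to0\quad\text{as }K\to\infty.
\]
\item Let $\Psi_0\in\mathcal D$ and $\delta>0$. For $\Theta$ given by \eqref{theta} and the standard data,
\[
 \sup_{|t|\le T}\norm{\Psi_K(t)-e^{-itH}\Psi_0}_{\Sigma^1}\le K^{-1/12+o(1)}.
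\]
\end{enumerate}
\end{theorem}

Next, the regularization can be traded for a doubling of the number of orbitals.

\begin{theorem}[Removal of the regularization]\label{thmrem}
Let $L\ge N\ge3$ and $K\in\{2L,2L+1\}$. Let $(a,\Phi)$ be a solution of the regularized equations with $L$ orbitals. For all $T>0$, $\eta>0$ and $0<\gamma<\theta_L$, there is a solution $(a',\Phi')$ of the MCTDHF equations with $K$ orbitals on $[-T,T]$ such that, on this interval,
\[
 |a'|^2=|a|^2+\tr\Theta,\qquad \Gamma_{a'}\ge\gamma,\qquad \norm{\Psi'-\Psi}\le(\tr\Theta)^{1/2}+\eta.
\]
\end{theorem}

Together, the two theorems give our main result.

\begin{corollary}[Convergence of the MCTDHF method]\label{main}
Let $N\ge3$, let $\Psi_0\in\bigwedge^N\mathfrak h$ have norm one, and let $T>0$ and $0<\delta\le1/8$. For every sufficiently large $K$, the MCTDHF equations with $K$ orbitals have a solution on $[-T,T]$ with $|a|=1$ and
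\[
 \Gamma_{a(t)}\ge\frac{\delta}{K\log K},\qquad \norm{\Psi_K(t)-e^{-itH}\Psi_0}\le4\sqrt\delta\qquad(|t|\le T).
\]
Consequently, there are solutions with $K$ orbitals on intervals $[-T_K,T_K]$, with $T_K\to\infty$, such that
\[
 \sup_{|t|\le T_K}\norm{\Psi_K(t)-e^{-itH}\Psi_0}\to0\quad\text{as }K\to\infty.
\]
\end{corollary}

\begin{remark}\label{remfail}
The conclusion does not hold for all initial data that approximate $\Psi_0$. In Section \ref{secend} we give full-rank solutions with $K\to\infty$ and $\Psi_K(0)\to\Psi_0$ that converge to a Hartree-Fock solution different from $e^{-itH}\Psi_0$.
\end{remark}

\begin{remark}
The component that we add to the initial data is small in $L^2$ but not in energy, so Corollary \ref{main} is an $L^2$ statement only. It does not cover $N=2$, where only Theorem \ref{thmreg} applies. Nor do we decide whether one can simply truncate $\Psi_0$ to its first $K$ natural orbitals, when these form a complete system.
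\end{remark}

For regular potentials, such as soft Coulomb potentials, the same ideas allow a much smaller regularization and give a much faster rate.

\begin{theorem}[Smooth potentials]\label{thmsmooth}
Replace $V$ and $w$ by smooth real functions that tend to zero at infinity and have bounded derivatives of all orders, with $w$ even. Let $\Psi_0$ be an antisymmetric Schwartz function, and let $T,m>0$. There is a constant $C$ such that, for all $K\ge N\ge2$ and $0<\eps\le1$, the solution with $\Theta=\eps\,\mathrm{Id}$ and standard data satisfies
\[
 \sup_{|t|\le T}\norm{\Psi_K(t)-e^{-itH}\Psi_0}\le C\eps^{-1/2}K^{-m}.
\]
If $N\ge3$, then for every $K\ge2N$ the MCTDHF equations have a solution on $[-T,T]$ whose error in the same norm is at most $CK^{-m}$.
\end{theorem}

For Theorem \ref{thmreg}, we first establish the algebraic properties of the residual (Lemma \ref{residual}) and describe $A(t)$ (Lemma \ref{onebody}). This leads to the relative energy inequality of Proposition \ref{relative}, which suffices for part (i). Part (ii) also uses the bounds of Proposition \ref{regular} on the exact solution. Theorem \ref{thmrem} and Remark \ref{remfail} both follow from Proposition \ref{distant}.

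Throughout, $|t|\le T$, and constants may depend on $T$, $N$ and the nuclei.

\section{Proof of Theorem \ref{thmreg}}

\subsection{The residual and the conserved energy}

For a linear map $Y:\C^K\to\mathfrak h$, let
\[
 \Psi[Y]=\sum_{i=1}^N(Y\Phi^*)_{x_i}\Psi
\]
be the variation of $\Psi$ caused by the variation $Y$ of the orbitals. In particular $\Psi[B\Phi]=\mathbf B\Psi$. The wave function of a solution belongs to $C(I,\Sigma^2)\cap C^1(I,L^2)$ and satisfies
\begin{equation}\label{defr}
 i\dot\Psi=H\Psi+r,\qquad r=\Psi[X]-(1-P^{\otimes N})W\Psi.
\end{equation}

\begin{lemma}[Properties of the residual]\label{residual}
For all $Y$ as above and all $\Xi\in\bigwedge^N\mathfrak h$,
\begin{gather}
 \ip{\Psi[Y]}r+\tr(Y^*X\Theta)=0,\qquad \im\ip{W\Psi}r=0,\label{orth}\\
 \norm r\le\hs{Q\,\wh{W\Psi}},\qquad |\ip\Xi r|\le\hs{Q\,\wh\Xi}\,\hs{Q\,\wh{W\Psi}}.\label{rbound}
\end{gather}
\end{lemma}

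\begin{proof}
We have $PX=0$ and $P^{\otimes N}r=0$. For the first identity we may therefore assume that $Y=QY$. Then $(\Phi Y^*)_{x_i}(X\Phi^*)_{x_j}\Psi=0$ for $i\ne j$, and \eqref{trace} gives
\[
 \ip{\Psi[Y]}{\Psi[X]}=\tr(Y^*X\Gamma_a).
\]
Let $\zeta=(1-P^{\otimes N})W\Psi$. By \eqref{trace} and the definition of $X$,
\[
 \ip{\Psi[Y]}\zeta=\ip{\Psi[Y]}{W\Psi}=\tr\big(Y^*\wh{W\Psi}\,\wh\Psi^*\Phi\big)=\tr\big(Y^*X(\Gamma_a+\Theta)\big).
\]
The first identity follows by subtraction.

Taking $Y=X$, we see that $\ip{\Psi[X]}\zeta$ is real and at least $\norm{\Psi[X]}^2$. Hence $\ip{W\Psi}r=\ip\zeta{\Psi[X]-\zeta}$ is real, and $\norm r\le\norm\zeta$. Finally, $1-P^{\otimes N}\le\mathbf Q$ implies $\norm{(1-P^{\otimes N})\Xi}\le\hs{Q\wh\Xi}$ for every antisymmetric $\Xi$. This proves \eqref{rbound}.
\end{proof}

\begin{proposition}[The Cauchy problem]\label{cauchy}
Initial data with orthonormal orbitals in $\Sigma^2$ and $\Gamma_a+\Theta>0$ give rise to a unique maximal solution. It can be continued as long as $\norm\Phi_{H^1}$ and $(\Gamma_a+\Theta)^{-1}$ stay bounded. The quantities
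\[
 |a|\qquad\text{and}\qquad \ip\Psi{H\Psi}+\sum_j\theta_j\ip{\phi_j}{h\phi_j}
\]
are conserved. If $\Theta>0$, the solution is global.
\end{proposition}

\begin{proof}
The local theory is as in \cite{BCMT}. The right-hand sides of \eqref{eqa} and \eqref{eqphi} make sense without orthonormality. The components of $X$ are linear combinations of the functions $\phi_j$ and $(w\star\phi_k^*\phi_l)\phi_j$. The coefficients, and the right-hand side of \eqref{eqa}, are polynomials in $a$, $\bar a$, the entries of $(\Gamma_a+\Theta)^{-1}$, and the scalar products of these functions with the orbitals.

Hardy's inequality gives $\norm{w\star f^*g}_{W^{1,\infty}}\le C\norm f_{H^1}\norm g_{H^1}$. Using also $\Delta(w\star f^*g)=-4\pi f^*g$ and $H^1\subset L^6$, we get
\begin{equation}\label{tame}
 \norm{(w\star f^*g)u}_E\le C\norm f_{H^1}\norm g_{H^1}\norm u_E,\qquad E=H^1,\ H^2\text{ or }\Sigma^2.
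\end{equation}
Local existence, uniqueness and the continuation criterion follow from Duhamel's formula. The matrix $\Phi^*\Phi-1$ solves a homogeneous linear equation, because $\Phi^*Q=(1-\Phi^*\Phi)\Phi^*$, so it remains zero. The norm of $a$ is constant because the matrix acting on $a$ in \eqref{eqa} is Hermitian.

By \eqref{orth} with $Y=h\Phi$,
\[
 \frac d{dt}\ip\Psi{H\Psi}=2\im\ip{H\Psi}r=-2\im\tr\big((h\Phi)^*X\Theta\big)=-\frac d{dt}\sum_j\theta_j\ip{\phi_j}{h\phi_j}.
\]
When $\Theta>0$, this conservation law bounds $\Phi$ in $H^1$, and $\Gamma_a+\Theta\ge\theta_K$.
\end{proof}

\subsection{The operator $A(t)$}

Let $G=-i(x\cdot\nabla+\frac32)$ and $V_1=2V+x\cdot\nabla V$. With $\omega(x)=1+\sum_m|x-z_m|^{-1}$, we have $|V|\le C\omega$ and $|V_1|\le C\omega^2$. In particular $V_1$ maps $H^1$ to $H^{-1}$.

\begin{lemma}[Structure of $A(t)$]\label{onebody}
On $\Sigma^2$,
\begin{equation}\label{Aform}
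 A(t)=(1+t^2)h+\tfrac12|x|^2-tG+c_0+R(t),
\end{equation}
where $R(t)$ is self-adjoint and $\norm{R(t)}\le C$. Moreover,
\begin{equation}\label{Rbound}
 \norm{R(t)f}_{H^1}+\norm{hR(t)f-itV_1f}+\norm{|x|^2R(t)f}\le C\norm f_{\Sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: boundedness.}
Let $f\in H^1$ and $0<\tau\le1$. Denote by $M$ the norm of $\omega e^{-ith}f$ in $L^2((-\tau,\tau)\times\R^3)$, which is finite by Hardy's inequality. Duhamel's formula, Minkowski's inequality and (b) give
\[
 M\le C\norm f+C\int_{-\tau}^\tau\norm{Ve^{-ish}f}\,ds\le C\norm f+C\sqrt\tau\,M.
\]
We take $\tau$ small, iterate in time, and use density. This yields
\begin{equation}\label{smooth}
 \int_{-T}^T\norm{\omega e^{-ith}f}^2dt\le C\norm f^2\qquad(f\in L^2).
\end{equation}

As quadratic forms on $\Sigma^2$, we have $i[h,\frac12|x|^2]=G$ and $i[h,G]=2h-V_1$. Therefore
\[
 \frac d{dt}\,e^{ith}\big(t^2h+\tfrac12|x|^2-tG\big)e^{-ith}=t\,e^{ith}V_1e^{-ith}.
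\]
This gives \eqref{Aform} with
\[
 R(t)=-\int_0^ts\,e^{-i(t-s)h}V_1e^{i(t-s)h}\,ds.
\]
By \eqref{smooth} and the Cauchy-Schwarz inequality, this form is bounded on $L^2$.

\textbf{Step 2: regularity.}
For $g\in H^2$, put $u(s)=R(s)e^{-ish}g$. This is the Duhamel solution of
\begin{equation}\label{equ}
 i\dot u=hu+F,\qquad u(0)=0,\qquad F(s)=-isV_1e^{-ish}g.
\end{equation}
If $g\in D(h^2)$, then $F\in C^1(\R,H^{-1})$ and $F(0)=0$, so that
\[
 \dot u(s)=-\int_0^se^{-i(s-\sigma)h}V_1e^{-i\sigma h}(g-i\sigma hg)\,d\sigma.
\]
By \eqref{smooth} and its dual estimate, $\dot u$ is continuous in $L^2$, with $\norm{\dot u}\le C\norm g_{H^2}$. Equation \eqref{equ} then shows that $u$ is continuous in $H^1$, with $\norm u_{H^1}\le C\norm g_{H^2}$. These properties extend to all $g\in H^2$ by density. Choosing $g=e^{ith}f$ and $s=t$ bounds the first two terms of \eqref{Rbound}.

\textbf{Step 3: decay.}
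Let now $\norm g_{\Sigma^2}\le1$, and fix $\rho>1+\max|z_m|$. In the region $|x|>\rho$, the functions $V$ and $V_1$ are bounded. Hence $|x|^2F$ and $\Delta u=2(Vu+F-i\dot u)$ are bounded in $L^2$ there. Set $b(x)=\min((|x|-\rho)_+,n)$. An integration by parts gives
\[
 \norm{b\nabla u}^2\le2\norm{b^2u}\,\norm{\Delta u}_{L^2(|x|>\rho)}+4\norm u^2\le C(1+\norm{b^2u}).
\]
From \eqref{equ} we then obtain
\[
 \Big|\frac d{ds}\norm{b^2u}^2\Big|\le4\norm{b^2u}\norm{b\nabla u}+2\norm{b^2u}\norm{b^2F}\le C(1+\norm{b^2u}^2),
\]
with $C$ independent of $n$. We apply Gronwall's lemma and let $n\to\infty$. With $g=e^{ith}f$ and (a), this bounds the last term of \eqref{Rbound}.
\end{proof}

\subsection{The relative energy}

We first show that $\cS$ controls the span of the orbitals. The next lemma is Ky Fan's minimum principle with a remainder.

\begin{lemma}[Coercivity of $\cS$]\label{fan}
Set $\theta_{K+1}=0$ and $\mu(\lambda)=\sum_{k=1}^K(\theta_k-\theta_{k+1})(\lambda_k-\lambda)_+$. Then
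\[
 \cS(t)\ge\tr\big(Q\,\mu(A(t))\big)\ge0.
\]
\end{lemma}

\begin{proof}
Write $A=A(t)$, and let $P_k\le P$ be the projector on $\phi_1,\dots,\phi_k$. We have
\[
 \tr(AP_k)-\sum_{j\le k}\lambda_j=\tr\big((A-\lambda_k)P_k\big)+\tr(\lambda_k-A)_+\ge\tr\big((1-P_k)(\lambda_k-A)_+\big).
\]
Use $1-P_k\ge Q$, multiply by $\theta_k-\theta_{k+1}\ge0$, and sum over $k$.
\end{proof}

Define
\[
 \cH(t)=\mathbf A(t)+(1+t^2)W.
\]
Since $W\ge0$, the form $\ip u{\cH(t)u}$ is equivalent to $\norm u_{\Sigma^1}^2$.

\begin{proposition}[Relative energy inequality]\label{relative}
Let $(a,\Phi)$ be a solution of \eqref{eqa}--\eqref{eqphi} on $[-T,T]$. Let $\Psi_*(t)=e^{-itH}\Psi_*(0)$, with $\Psi_*(0)\in\Sigma^2$ antisymmetric, and set
\[
 \Xi(t)=\cH(t)\Psi_*(t),\qquad \F(t)=\ip{\Psi-\Psi_*}{\cH(t)(\Psi-\Psi_*)}+\cS(t).
\]
Then
\begin{equation}\label{key}
 |\dot\F|\le C\F+C\,\hs{Q\,\wh\Xi}\,\big(\hs{Q\,\wh{W\Psi_*}}+\F^{1/2}\big),
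\end{equation}
where $C$ is independent of $K$, of $\Theta$ and of the two solutions.
\end{proposition}

\begin{proof}
The difference $u=\Psi-\Psi_*$ solves $i\dot u=Hu+r$. Both $u$ and $e^{it\mathbf h}u$ are continuous in $\Sigma^2$ and $C^1$ in $L^2$. Since $\ip u{\mathbf Au}=\ip{e^{it\mathbf h}u}{\mathbf A_0e^{it\mathbf h}u}$, we may differentiate and find
\[
 \frac d{dt}\ip u{\mathbf Au}=2\im\ip{\mathbf Au}{Wu+r},\qquad \frac d{dt}\ip u{Wu}=2\im\ip{Wu}{\mathbf hu+r}.
\]
The function $W$ is homogeneous of degree $-1$, so $2\im\ip{\mathbf Gu}{Wu}=\ip u{Wu}$. Inserting \eqref{Aform}, the terms containing $\mathbf h$ cancel, and
\[
 \frac d{dt}\ip u{\cH u}=2\im\ip{\cH u}r+t\ip u{Wu}+2\im\ip{\mathbf Ru}{Wu}.
\]
The last two terms are bounded by $C\norm u\norm u_{H^1}\le C\F$.

In the same way, \eqref{eqphi} gives $\dot\cS=2\im\tr((A\Phi)^*X\Theta)$. By \eqref{orth} with $Y=A\Phi$, this equals $-2\im\ip{\cH\Psi}r$. Adding the two derivatives,
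\[
 |\dot\F+2\im\ip\Xi r|\le C\F.
\]
We conclude with \eqref{rbound} and $\hs{Q\wh{Wu}}\le\sqrt N\norm{Wu}\le C\F^{1/2}$.
\end{proof}

\subsection{Bounds on the exact solution}

Because of the Coulomb singularity, $W\Psi_*$ is in general not even in $H^1$. It nevertheless has two derivatives in the sense of the operator norm.

\begin{proposition}[Regularity of $W\Psi_*$ and $\Xi$]\label{regular}
Let $\Psi_*(0)\in\mathcal D$. Then $\Psi_*(t)\in\Sigma^2$, and there is a constant $C$ such that, for all $|t|\le T$ and $\Lambda\ge1$,
\begin{gather}
 \norm{A(t)\,\wh{W\Psi_*}}\le C,\label{reg1}\\
 \hs{1_{\{A(t)>\Lambda\}}\wh{W\Psi_*}}\le C\Lambda^{-1/4},\label{reg2}\\
 \hs{A(t)\,\wh\Xi}\le C.\label{reg3}
\end{gather}
\end{proposition}

\begin{proof}
All bounds below are uniform in $t$. We say that a function decays rapidly in $L^p$ if its norm in $L^p(B(\bx,1))$ is $O(|\bx|^{-k})$ for every $k$, and similarly for other norms.

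\textbf{Step 1: local estimates.}
By \eqref{decay}, every $H^j\Psi_*$ decays rapidly in $L^\infty$. We remove the cusps with a Jastrow factor, as in \cite{HHS}. Let $\cV=\mathbf V+W$. Take a smooth compactly supported function $\kappa$ with $\kappa(s)=s$ near $0$, and set
\[
 J=-\sum_{i,m}Z_m\kappa(|x_i-z_m|)+\frac12\sum_{i<j}\kappa(|x_i-x_j|).
\]
The functions $J$, $\nabla J$ and $\Delta J-2\cV$ are bounded, and $\xi=e^{-J}\Psi_*$ solves
\[
 \Delta\xi+2\nabla J\cdot\nabla\xi+(|\nabla J|^2+\Delta J-2\cV)\xi=-2e^{-J}H\Psi_*.
\]
By the interior $L^p$ estimates for the Laplacian, $\xi$ decays rapidly in $W^{2,p}$ for all finite $p$. Hence $\nabla\Psi_*$ decays rapidly in $L^\infty$, and so does $\nabla H\Psi_*$, by the same argument. Moreover,
\begin{equation}\label{lap1}
 |\Delta_{x_1}\Psi_*|\le C\Big(\sum_m\frac1{|x_1-z_m|}+\sum_{j\ge2}\frac1{|x_1-x_j|}\Big)|\Psi_*|+g,
\end{equation}
where $g$ decays rapidly in $L^p$ for all finite $p$. Finally, $\Delta\Psi_*=2(\cV-H)\Psi_*$ shows that $\Psi_*$ decays rapidly in $H^2$.

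\textbf{Step 2: proof of \eqref{reg1} and \eqref{reg2}.}
For $0<\eta\le1$, let $W_\eta$ be obtained by replacing $w$ with $w_\eta(x)=(|x|^2+\eta^2)^{-1/2}$. We have $w_\eta\le w$, $|\nabla w_\eta|\le w^2$ and $\norm{\Delta w_\eta}_{L^1}=4\pi$.

Expand $\Delta_{x_1}(W_\eta\Psi_*)$ by the Leibniz rule and insert \eqref{lap1}. The function $Wg$ is in $L^2$, by H\"older's inequality. A product of two different Coulomb factors is square integrable on unit balls, uniformly, because the two factors depend on independent variables. It follows that
\[
 |\Delta_{x_1}(W_\eta\Psi_*)|\le g_0(\bx)+\sum_{j\ge2}k_\eta(x_1-x_j)\,g_j,
\]
where $g_0$ is bounded in $L^2$, $g_j$ is a fixed $L^2$ function of the variables other than $x_1$ and $x_j$, and
\[
 k_\eta(x)=|\Delta w_\eta(x)|+|x|^{-2}(1+|x|)^{-2}.
\]
When $N=2$, $g_2$ is a constant. The kernel $g_0$ defines a Hilbert-Schmidt operator. By Young's inequality, the kernel $k_\eta(x_1-x_j)g_j$ defines an operator of norm at most $C\norm{k_\eta}_{L^1}\norm{g_j}\le C$.

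Thus $\norm{\Delta\,\wh{W_\eta\Psi_*}}\le C$ uniformly in $\eta$. Since $W_\eta\Psi_*\to W\Psi_*$ in $L^2$, the same bound holds for $\eta=0$. We also have $(1+|x_1|^2)W\Psi_*\in L^2$. So $\wh{W\Psi_*}$ is bounded from $L^2$ to $\Sigma^2$, which is \eqref{reg1}.

By scaling, $\norm{w-w_\eta}_{L^2(\R^3)}=C\eta^{1/2}$ and $\norm{\nabla w_\eta}_{L^2(\R^3)}=C\eta^{-1/2}$. Step 1 then gives
\[
 \norm{(W-W_\eta)\Psi_*}\le C\eta^{1/2},\qquad \norm{W_\eta\Psi_*}_{\Sigma^1}\le C\eta^{-1/2}.
\]
The left-hand side of \eqref{reg2} is therefore at most $C\eta^{1/2}+C\Lambda^{-1/2}\eta^{-1/2}$. We choose $\eta=\Lambda^{-1/2}$.

\textbf{Step 3: proof of \eqref{reg3}.}
It suffices to bound $\Xi$ in $H^2$ and $|x_1|^2\Xi$ in $L^2$. By \eqref{Aform},
\[
 \Xi=(1+t^2)H\Psi_*+\big(\tfrac12|\bx|^2+Nc_0\big)\Psi_*+\Xi',\qquad \Xi'=\mathbf R(t)\Psi_*-t\mathbf G\Psi_*.
\]
The first two terms are in $\Sigma^2$ by Step 1. The operator $R(t)_{x_j}$ is bounded, commutes with operators acting on the other variables, and satisfies \eqref{Rbound} in the variable $x_j$. Together with Step 1, this shows that $\mathbf R\Psi_*$ and $\mathbf G\Psi_*$ are in $H^1$, that $|x_1|^2\Xi'\in L^2$, and that
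\[
 H\mathbf R\Psi_*-it\mathbf V_1\Psi_*\in L^2.
\]
For the last property, we also used Hardy's inequality to bound $W\mathbf R\Psi_*$.

On the other hand, $\Psi_*$ is Lipschitz and $\cV\in W^{1,1}_{\rm loc}$. In the sense of distributions,
\[
 H\mathbf G\Psi_*=\mathbf GH\Psi_*+i(\Delta+\bx\cdot\nabla\cV)\Psi_*,\qquad \bx\cdot\nabla\cV=\mathbf V_1-2\mathbf V-W.
\]
Hence $H\mathbf G\Psi_*-i\mathbf V_1\Psi_*\in L^2$. The singular terms $it\mathbf V_1\Psi_*$ cancel in $H\Xi'$, which is therefore in $L^2$. Since $\Xi'\in H^1$, we conclude that $\Xi'\in H^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmreg}}

We write $A=A(t)$ and $\Pi=1_{\{A\le\lambda_K/2\}}$. For the standard data, $\cS(0)=0$. Moreover $P(0)^{\otimes N}$ commutes with $\mathbf A_0$, and $\mathbf A_0\ge\lambda_K$ on its kernel. So $\Psi_K(0)\to\Psi_0$ in $\Sigma^1$ when $\Psi_0\in\Sigma^1$, and, when $\Psi_0\in\Sigma^2$,
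\begin{equation}\label{init}
 \norm{\Psi_K(0)-\Psi_0}_{\Sigma^1}^2\le CK^{-1/3}\norm{\Psi_0}_{\Sigma^2}^2.
\end{equation}

\begin{proof}[Proof of (i)]
Here $\mu(\lambda)=\eps_K(\lambda_K-\lambda)_+$, and Lemma \ref{fan} gives $\norm{Q\Pi}^2\le2\F/(\eps_K\lambda_K)$. Apply Proposition \ref{relative} with an arbitrary antisymmetric $\Psi_*(0)\in\Sigma^2$. Let $\chi$ be $\Xi$ or $W\Psi_*$, both of which are bounded in $L^2$. Then
\[
 \hs{Q\wh\chi}^2\le\frac{4N\norm\chi^2}{\eps_K\lambda_K}\,\F+2\hs{(1-\Pi)\wh\chi}^2.
\]
The coefficient of $\F$ tends to zero by \eqref{weyl}. The last term tends to zero in $L^1(-T,T)$ by dominated convergence. From \eqref{key} and Gronwall's lemma,
\[
 \limsup_{K\to\infty}\ \sup_{|t|\le T}\norm{\Psi_K(t)-\Psi_*(t)}_{\Sigma^1}\le C\norm{\Psi_0-\Psi_*(0)}_{\Sigma^1},
\]
with $C$ independent of $\Psi_*$. It remains to let $\Psi_*(0)\to\Psi_0$ in $\Sigma^1$ and to use (a).
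\end{proof}

\begin{proof}[Proof of (ii)]
We take $\Psi_*(0)=\Psi_0$. Constants may now depend on $\Psi_0$ and $\delta$.

Let $1\le\lambda\le\lambda_K/2$, and let $k\le K$ be the first index with $\lambda_k\ge2\lambda$. By \eqref{weyl}, $k\le C\lambda^3$. Therefore
\[
 \mu(\lambda)\ge\lambda\theta_k\ge\frac1C\Big(\frac1{\lambda^2\log K}+\frac1{\lambda^5}\Big).
\]
Lemma \ref{fan} gives
\begin{equation}\label{Qbounds}
 \hs{Q\Pi A^{-1}}\le C\sqrt{\log K}\,\F^{1/2},\qquad \hs{Q\Pi A^{-5/2}}\le C\F^{1/2}.
\end{equation}
With \eqref{reg1} and \eqref{reg2}, we deduce
\begin{align*}
 \hs{Q\wh{W\Psi_*}}&\le\hs{Q\Pi A^{-1}}\,\norm{A\wh{W\Psi_*}}+\hs{(1-\Pi)\wh{W\Psi_*}}\\
 &\le C\sqrt{\log K}\,\F^{1/2}+CK^{-1/12}.
\end{align*}

For $\Xi$ we can do slightly better. Fix $\Lambda\ge1$ and put $\tau_\Lambda(t)=\hs{1_{\{A>\Lambda\}}A\wh\Xi}$. By \eqref{reg3}, $\tau_\Lambda\le C$, and $\tau_\Lambda(t)\to0$ for each $t$ as $\Lambda\to\infty$. When $\lambda_K\ge2\Lambda$, we split the spectrum of $A$ at $\Lambda$ and at $\lambda_K/2$. We use the second bound of \eqref{Qbounds} on the lowest part, the first bound on the middle part, and \eqref{reg3} on the highest part. This yields
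\[
 \hs{Q\wh\Xi}\le C\big(\Lambda^{3/2}+\tau_\Lambda\sqrt{\log K}\big)\F^{1/2}+CK^{-1/3}.
\]

We insert both estimates in \eqref{key}, and apply Young's inequality to the terms that are linear in $\F^{1/2}$:
\[
 |\dot\F|\le C\big(\Lambda^{3/2}\sqrt{\log K}+\tau_\Lambda\log K\big)\F+C\Lambda^3K^{-1/6}\log K.
\]
Here $C$ depends neither on $K$ nor on $\Lambda$. By \eqref{init} and Gronwall's lemma,
\[
 \sup_{|t|\le T}\F(t)\le C\Lambda^3K^{-1/6}\log K\,\exp\Big(C\Lambda^{3/2}\sqrt{\log K}+C\log K\int_{-T}^T\tau_\Lambda\,dt\Big).
\]
By dominated convergence, the integral is as small as we wish when $\Lambda$ is large. Hence $\sup\F\le K^{-1/6+o(1)}$, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thmrem}}

\subsection{The limit of distant electrons}

Let $N\ge3$, and let $(a,\Phi)$ be a solution of \eqref{eqa}--\eqref{eqphi} on $[-T,T]$ with $L$ orbitals and a matrix $\Theta\ge0$. For $K>L$, we regard $a$ as an element of $\bigwedge^N\C^K$. Let $b\in\bigwedge^N\C^K$ be a linear combination of basis determinants, each of which has at most one index in $\{1,\dots,L\}$. Assume that, for some matrix $\Gamma'$ and some $\gamma_0>0$,
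\begin{equation}\label{hypb}
 \Gamma_b=\Theta\oplus\Gamma',\qquad (\Gamma_{a(t)}+\Theta)\oplus\Gamma'\ge\gamma_0\quad\text{for }|t|\le T.
\end{equation}

Fix a normalized $f\in C_c^\infty(\R^3,\C^2)$ and a unit vector $\nu\in\R^3$. For large $d$, define
\begin{gather*}
 f_k^d(t)=e^{-ith}\big(f(\cdot-kd\nu)\big)\qquad(L<k\le K),\\
 \wt a=a+b,\qquad \wt\Phi^d=(\phi_1,\dots,\phi_L,f^d_{L+1},\dots,f^d_K).
\end{gather*}
The $f_k^d(t)$ are orthonormal, and bounded in $H^2$ uniformly in $d$. The functions $e^{ith}\phi_j(t)$ range over a compact subset of $L^2$, so the Gram matrix of $\wt\Phi^d(t)$ tends to the identity uniformly in $t$.

Let $(a^d,\Phi^d)$ be the maximal solution of the MCTDHF equations with
\[
 a^d(0)=\wt a(0),\qquad \Phi^d(0)=\wt\Phi^d(0)\big(\wt\Phi^d(0)^*\wt\Phi^d(0)\big)^{-1/2}.
\]
These data are admissible. Indeed, each determinant in $b$ has at least $N-1\ge2$ indices larger than $L$. Hence $\wh a\,\wh b^*=0$, and
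\begin{equation}\label{block}
 \Gamma_{\wt a}=\Gamma_a+\Gamma_b=(\Gamma_a+\Theta)\oplus\Gamma'\ge\gamma_0.
\end{equation}

\begin{proposition}[Limit of distant electrons]\label{distant}
Let $0<\gamma<\gamma_0$. For $d$ large, $(a^d,\Phi^d)$ exists on $[-T,T]$ and satisfies $\Gamma_{a^d}\ge\gamma$ there. Moreover,
\[
 \sup_{|t|\le T}\big(|a^d-\wt a|+\norm{\Phi^d-\wt\Phi^d}_{H^1}\big)\to0\quad\text{as }d\to\infty.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the added component does not interact.}
Fix $t$. By Duhamel's formula and dominated convergence,
\[
 \norm{f_k^d(t)-(e^{it\Delta/2}f)(\cdot-kd\nu)}\le\int_{-T}^T\norm{V\,(e^{is\Delta/2}f)(\cdot-kd\nu)}\,ds\to0.
\]
The difference is bounded in $H^2$, so it also tends to zero in $H^1$. Next, for $u,v\in H^1$,
\[
 \norm{w(x-y)\,u(x-p)\,v(y-q)}_{L^2(\R^6)}\to0\quad\text{as }|p-q|\to\infty.
\]
This is clear for compactly supported functions, and extends to $H^1$ by Hardy's inequality.

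The wave function of $(\wt a,\wt\Phi^d)$ is $\Psi+\Omega^d$, where $\Omega^d=(\wt\Phi^d)^{\otimes N}b$. Any two orbitals that occur in the same determinant of $b$ are centered at points whose distance is at least $d$. Therefore
\begin{equation}\label{noint}
 \norm{W\Omega^d(t)}\to0.
\end{equation}

\textbf{Step 2: $(\wt a,\wt\Phi^d)$ is an approximate solution.}
We evaluate the nonlinear terms of the MCTDHF equations at $(\wt a,\wt\Phi^d)$, still at fixed $t$. Since $f_k^d(t)\rightharpoonup0$, \eqref{noint} gives
\[
 \big((\wt\Phi^d)^{\otimes N}\big)^*W(\Psi+\Omega^d)\to(\Phi^{\otimes N})^*W\Psi=i\frac{d\wt a}{dt}.
\]

The operator $(\wh{\Omega^d})^*$ is a fixed finite sum of bounded rank-one operators. The range of each one is spanned by the complex conjugate of a product of $N-1$ orbitals. At least $N-2\ge1$ of these are among the $f_k^d$, so the product tends weakly to zero. Since $\wh{W\Psi}$ is compact, $\wh{W\Psi}(\wh{\Omega^d})^*\to0$ in norm. With \eqref{noint}, we get
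\[
 \big(\wh{W\Psi}+\wh{W\Omega^d}\big)\big(\wh\Psi+\wh{\Omega^d}\big)^*\to\wh{W\Psi}\,\wh\Psi^*
\]
in norm. The limit has finite rank, so both it and its adjoint send $f_k^d$ to a vector of norm $o(1)$. By \eqref{block}, the nonlinear term of the orbital equation therefore converges in $L^2$ to
\[
 \big(Q\,\wh{W\Psi}\,\wh\Psi^*\Phi\,(\Gamma_a+\Theta)^{-1},\,0\big)=(X,0)=(i\partial_t-h)\wt\Phi^d.
\]

The defect of $(\wt a,\wt\Phi^d)$ in the MCTDHF equations thus tends to zero for each $t$, with the $L^2$ norm on the orbitals. By \eqref{tame}, it is uniformly bounded with the $H^2$ norm. By interpolation and dominated convergence, it tends to zero in $L^1$ in time with the $H^1$ norm.

\textbf{Step 3: the constraint is not reached.}
Let $D(t)=|a^d-\wt a|+\norm{\Phi^d-\wt\Phi^d}_{H^1}$, so that $D(0)\to0$. Let $I_d\subset[-T,T]$ be the largest interval containing $0$ on which the solution exists and satisfies
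\[
 \Gamma_{a^d}\ge\gamma,\qquad D\le1.
\]
By \eqref{tame}, the nonlinear terms are Lipschitz in $H^1$ on bounded sets where $\Gamma\ge\gamma$, with a constant that does not depend on $d$. Duhamel's formula, Step 2 and Gronwall's lemma give $\sup_{I_d}D\to0$.

By \eqref{block}, it follows that $\Gamma_{a^d}\ge\gamma_0-o(1)$ on $I_d$. For $d$ large, both inequalities that define $I_d$ thus hold with a fixed margin. The continuation criterion of Proposition \ref{cauchy} then forces $I_d=[-T,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmrem} and of its consequences}\label{secend}

\begin{proof}[Proof of Theorem \ref{thmrem}]
Let $(v_k)$ be the canonical basis of $\C^K$, and let $M=K-L\in\{L,L+1\}$. Arrange $v_{L+1},\dots,v_K$ on a circle. For $1\le j\le L$, let $\beta_j$ be the normalized determinant of the $N-1$ consecutive vectors starting at $v_{L+j}$. These determinants are distinct, because $N-1<M$. Each of the $M$ vectors occurs in at least one of them, because $N-1\ge2$. Set
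\[
 b=\sum_{j=1}^L\theta_j^{1/2}\,v_j\wedge\beta_j,
\]
where each determinant $v_j\wedge\beta_j$ has norm one. The families $(v_j)$ and $(\beta_j)$ are orthonormal, so
\[
 |b|^2=\tr\Theta,\qquad \Gamma_b=\Theta\oplus\Gamma',\qquad \Gamma'=\sum_j\theta_j\Gamma_{\beta_j}\ge\theta_L.
\]
Here $\Gamma_{\beta_j}$ is the projector on the vectors that occur in $\beta_j$.

Thus \eqref{hypb} holds with $\gamma_0=\theta_L$. By Proposition \ref{distant}, the wave function of $(a^d,\Phi^d)$ is $\Psi+\Omega^d+o(1)$ in $L^2$, uniformly in $t$. We also have $\norm{\Omega^d}\to|b|$ uniformly, and $|a^d|^2=|a|^2+|b|^2$. It suffices to take $d$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
Choose $\Psi_0'\in\mathcal D$ of norm one with $\norm{\Psi_0'-\Psi_0}\le\frac12\sqrt\delta$. Let $L=\lfloor K/2\rfloor$, and apply Theorem \ref{thmreg} (ii) to $\Psi_0'$ with $L$ orbitals. Then apply Theorem \ref{thmrem} with $\gamma=\frac34\theta_L$ and $\eta=1/K$. We obtain a solution of the MCTDHF equations with
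\[
 \norm{\Psi'(t)-e^{-itH}\Psi_0}\le\tfrac52\sqrt\delta+o(1),\qquad 1-o(1)\le|a'|^2\le1+4\delta,\qquad \Gamma_{a'}\ge\frac{3\delta}{2K\log K}.
\]
Normalizing $a'$ changes $\Psi'$ by at most $2\delta+o(1)\le\sqrt\delta$, and divides $\Gamma_{a'}$ by at most $3/2$. This proves the first statement. The second follows by a diagonal argument in $T$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Remark \ref{remfail}]
Let $\Psi_0$ be a normalized Slater determinant of $C_c^\infty$ orbitals that does not vanish identically on $\{x_1=x_2\}$. Take $L=N$ and $\Theta=0$. Then $\Gamma_a=1$, and \eqref{eqa}--\eqref{eqphi} are the time-dependent Hartree-Fock equations. Their solution $\Psi$ is global, because the energy controls the $H^1$ norm of the orbitals.

At $t=0$, the function $W\Psi_0$ is unbounded, whereas $\Psi[X]+P^{\otimes N}W\Psi_0$ is bounded. So $r(0)\ne0$ in \eqref{defr}, and $\Psi$ is not the solution of the Schr\"odinger equation.

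Let $K>N$ be a multiple of $N$, and split $\{N+1,\dots,K\}$ into blocks of size $N$. Let $b$ be $1/K$ times the sum of the corresponding determinants. Then \eqref{hypb} holds, and $|b|\to0$ as $K\to\infty$. If $d$ grows fast enough with $K$, Proposition \ref{distant} gives solutions of the MCTDHF equations that converge to $\Psi$ uniformly on $[-T,T]$.
\end{proof}

\section{Proof of Theorem \ref{thmsmooth}}

For these potentials, $W$ and $e^{-ith}$ are bounded on every $\Sigma^n$, and $A(t)^n$ has form domain $\Sigma^n$. Estimate \eqref{tame} holds for $E=\Sigma^n$ as well. The solution with standard data is therefore global, and belongs to all these spaces. The proofs of Lemma \ref{residual}, Lemma \ref{fan} and Theorem \ref{thmrem} apply without change.

Fix an integer $n\ge1$. Put $B=A(t)^n$ and
\[
 \mathcal L(t)=\ip\Psi{\mathbf B\Psi}+\eps\sum_{j=1}^K\big(\ip{\phi_j}{B\phi_j}-\lambda_j^n\big).
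\]
By Lemma \ref{fan} applied to $B$, the second term is at least $\frac12\eps\lambda_K^n\norm{Q\Pi}^2$, where again $\Pi=1_{\{A\le\lambda_K/2\}}$. By \eqref{orth} with $Y=B\Phi$,
\[
 |\dot{\mathcal L}|=2|\im\ip{\mathbf B\Psi}{W\Psi}|\le C\norm\Psi_{\Sigma^n}^2\le C\mathcal L.
\]
Since $\mathcal L(0)\le C\norm{\Psi_0}_{\Sigma^n}^2$, the function $\mathcal L$ is bounded on $[-T,T]$ independently of $K$ and $\eps$. From \eqref{rbound},
\[
 \norm r\le\norm{Q\Pi}\,\hs{\wh{W\Psi}}+\hs{(1-\Pi)\wh{W\Psi}}\le C\eps^{-1/2}\lambda_K^{-n/2}.
\]
The initial error is $O(\lambda_K^{-n/2})$. Duhamel's formula for \eqref{defr} and \eqref{weyl} now give
\[
 \sup_{|t|\le T}\norm{\Psi_K(t)-e^{-itH}\Psi_0}\le C\eps^{-1/2}K^{-n/6}.
\]
As $n$ is arbitrary, this is the first statement.

For the second, we use this bound with $L=\lfloor K/2\rfloor$ orbitals, $\eps=L^{-2m-1}$ and $n\ge12m+3$. The error and $(\tr\Theta)^{1/2}$ are then both $O(L^{-m})$. Theorem \ref{thmrem} with $\eta=L^{-m}$ completes the proof. \qed

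\end{document}
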